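\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}

\title[Integrability of First Order Equations]{Painlev\'e's Problem and Integrability of First Order Equations with Transcendental Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
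We solve Painlev\'e's problem for first order algebraic differential equations over any differential field of finite transcendence degree whose constants are known. That is, we give an algorithm which decides whether a rational substitution, of unspecified degree, turns the equation into a Riccati equation or an elliptic quadrature. For elementary coefficients it follows that one can decide whether the general solution is algebraic over the coefficients, elementary or Liouvillian. This extends the Risch algorithm from quadratures to nonlinear first order equations. The main step shows that, in the absence of symmetries, every first integral is a first integral of one Pfaffian equation which can be computed by linear algebra. The problem is thereby reduced to the planar Poincar\'e problem, recently solved by Huang, Liu and Zhang. We apply the method to triangular vector fields in any dimension.
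\end{abstract}

\maketitle

\section{Introduction}

Two questions on first order differential equations go back to the nineteenth century. Poincar\'e asked how to recognise that an equation has a \emph{rational first integral}. Painlev\'e~\cite{Pa} asked how to recognise that its general solution takes only finitely many values around the movable critical points, the number of values not being given. In both cases the difficulty is to bound the degree of an unknown function. The examples of Lins Neto~\cite{LN} show that the degree of the equation does not bound the degree of a first integral.

For planar polynomial fields, Acosta-Hum\'anez, L\'azaro, Morales-Ruiz and Pantazi~\cite{ALMP} studied obstructions to integrability coming from the variational equations and the Risch equation. Their method needs a particular solution, and it may be inconclusive. Huang, Liu and Zhang~\cite{HLZ} have now proved that the existence of a rational first integral is decidable for foliations on surfaces over $\overline{\Q}$. This settles Poincar\'e's question when the coefficients are algebraic functions of $x$.

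Here the coefficients may be transcendental: they may involve $e^x$, the error function, Airy functions or Painlev\'e transcendents. The equation is then a vector field in dimension three or more. Its trajectories are transcendental even when a first integral exists, so the intersection theory of~\cite{HLZ} does not apply to them.

We call a field \emph{explicit} if it is the algebraic closure of a finitely generated extension of $\Q$, given by generators and relations. Throughout the paper we assume:

\medskip
\begin{itemize}
\item[(H)] $K$ is an explicit field with a derivation $\delta$, and its field of constants $C$ is given as an explicit subfield.
\end{itemize}
\medskip

\noindent We write $m$ for the transcendence degree of $K$ over $C$. Consider an equation
\begin{equation}\label{eq}
F(y,y')=0,
\end{equation}
where $F\in K[y,y']$ is an irreducible polynomial involving $y'$. Let $L$ be the fraction field of $K[y,y']/(F)$, with $\delta$ extended by $\delta y=y'$. It is the function field of a smooth projective curve $Y$ over $K$. For a differential extension $K'$ of $K$ we put $L_{K'}=K'(Y)$.

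\begin{definition}
A \emph{first integral over $K'$} is an element $f\in L_{K'}\setminus K'$ with $\delta f=0$. Equation~\eqref{eq} is \emph{reducible} if it has a first integral over some differential extension of $K$.
\end{definition}

Reducibility is the algebraic form of Painlev\'e's condition. In model theory it is called non-orthogonality to the constants. The basic reducible equations are those of \emph{Riccati} and \emph{Weierstrass}, with fields
\begin{align}
M&=K(u), & \delta u&=a_2u^2+a_1u+a_0, \label{ric}\\
M&=K(p,q), & \delta p&=aq,\qquad q^2=4p^3-g_2p-g_3. \label{wei}
\end{align}
Here $a,a_i\in K$, and the cubic defines an elliptic curve over $C$. A first integral is given by the cross-ratio with three solutions in the first case, and by the difference with one solution in the second.

\bigskip

\noindent\textbf{Theorem A.}
\textit{Under assumption (H), there is an algorithm which decides whether equation~\eqref{eq} is reducible. If it is, the algorithm computes a differential subfield $K\subsetneq M\subset L$ of the form~\eqref{ric} or~\eqref{wei}.}

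\bigskip

A \emph{Liouvillian} extension is obtained by successively adjoining algebraic elements, primitives and exponentials of primitives. An \emph{elementary} extension is obtained by adjoining algebraic elements, constants, logarithms and exponentials. We say that the general solution of~\eqref{eq} is Liouvillian, or elementary, if $L$ embeds over $K$ in such an extension of $K$. We say that it is \emph{algebraic} if there is a first integral over $K$.

\bigskip

\noindent\textbf{Theorem B.}
\textit{Assume (H), and let $K$ be given as an elementary extension of $C(x)$, with $\delta x=1$. Then one can decide whether the general solution of~\eqref{eq} is algebraic, whether it is elementary, and whether it is Liouvillian. The last question is also decidable when $K$ is the algebraic closure of a purely transcendental Liouvillian extension of $C(x)$.}

\bigskip

For the equation $y'=a$, the second question is the problem solved by the Risch algorithm~\cite{Ri1,Br}.

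The proofs use two finite-dimensional $K$-vector spaces $\cS\subset\cT$ of derivations of $L$. The space $\cT$ is the largest space stable under $[\delta,\cdot\,]$ whose elements kill $C$, preserve $K$, and have no worse poles on $Y$ than $\delta$. The space $\cS$ of \emph{symmetries} consists of the elements of $\cT$ which kill $K$. No particular solution is needed, and the procedure is the following.
\begin{itemize}
\item[1)] Compute $\cS$ and $\cT$ by linear algebra.
\item[2)] If $\dim\cS\geq2$, the equation is reducible.
\item[3)] If $\dim\cS=1$, test one foliation on $Y\times Y$ for a rational first integral.
\item[4)] If $\cS=0$ and $\dim\cT<m$, the equation is not reducible.
\item[5)] If $\cS=0$ and $\dim\cT=m$, test the Pfaffian equation defined by $\cT$ for a rational first integral.
\end{itemize}
The tests in 3) and 5) are reduced to \cite[Theorem~1.3]{HLZ}, which we use without reproving it.

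\begin{remark}
For algebraic coefficients, Painlev\'e~\cite{Pa} reduced his problem to questions on algebraic first integrals and on quadratures. Autonomous equations were analysed by Rosenlicht~\cite{Ro}, Hrushovski and Itai~\cite{HI}, and Noordman, van der Put and Top~\cite{NPT}; step 3) is modelled on that theory. The division of first order equations into types, over a general differential field, is studied in~\cite{KRS}. The new point here is the case $\cS=0$, together with the resulting decision procedure. It rests on a fact familiar from Hurwitz spaces: moving the critical values of a covering creates poles only at the corresponding critical points.
\end{remark}

Section~\ref{spoles} introduces $\cS$ and $\cT$. Section~\ref{sA} proves our main result, the criterion of Theorem~\ref{main}, and deduces Theorem~A. Theorem~B is proved in Section~\ref{sB}. Section~\ref{sex} treats a family of Abel equations and triangular vector fields, and Section~\ref{sconj} states what we do not prove. The tests for Pfaffian equations are in Appendix~\ref{app}.

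\section{Poles and symmetries of a first order equation}\label{spoles}

We will often use the following remark. If an element is killed by a derivation and is algebraic over a subfield stable under that derivation, then the coefficients of its minimal polynomial are killed too. So the existence of a first integral is not affected by algebraic extensions of $L$.

Call a derivation $\xi$ of $L$ \emph{admissible} if $\xi K\subset K$. Let $P\in Y(K)$ and let $t$ be a local parameter at $P$. Since $t$ is an \'etale coordinate at $P$, we have $\xi\cO_P\subset\cO_P+\cO_P\,\xi t$. Hence
\[
n_P(\xi)=\max\{0,-\ord_P\xi t\}
\]
is the least $n\geq0$ with $\xi\cO_P\subset t^{-n}\cO_P$. We call it the \emph{order of the pole} of $\xi$ at $P$. It does not depend on $t$, and it is zero for all but finitely many $P$.

\begin{lemma}\label{local}
Let $\xi$ be admissible and let $u\in L^*$ have order $e\geq1$ at $P$. Then
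\[
n_P(\xi)=\max\{0,\ e-1-\ord_P\xi u\}.
\]
If $\ord_P\xi u\geq e$, then $\xi$ preserves $\cO_P$ and its maximal ideal.
\end{lemma}

\begin{proof}
Put $n=n_P(\xi)$ and write $u=\varepsilon t^e$ with $\varepsilon$ a unit. Then
\[
\xi u=e\varepsilon t^{e-1}\xi t+t^e\xi\varepsilon,
\]
and the last term has order at least $e-n$. If $n>0$, it follows that $\ord_P\xi u=e-1-n$. If $n=0$, then $\ord_P\xi u\geq e-1$, and $\ord_P\xi u\geq e$ forces $\ord_P\xi t\geq1$.
\end{proof}

The next lemma is the reason why the degree of a first integral never enters. It is also where the knowledge of $C$ is used.

\begin{lemma}\label{key}
Let $f$ be a first integral over $K$. Let $\xi$ be an admissible derivation which kills $C$ and $f$. Then $n_P(\xi)\leq n_P(\delta)$ for every $P\in Y(K)$.
\end{lemma}

\begin{proof}
Replacing $f$ by $1/f$ if necessary, we may assume that $c=f(P)$ lies in $K$. Put $u=f-c$ and $e=\ord_Pu$. The elements $\delta u=-\delta c$ and $\xi u=-\xi c$ belong to $K$. If $\delta c\neq0$, Lemma~\ref{local} gives $n_P(\delta)=e-1\geq n_P(\xi)$. If $\delta c=0$, then $c\in C$. Hence $\xi u=0$ and $n_P(\xi)=0$.
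\end{proof}

Both lemmas hold over any algebraically closed differential field of characteristic zero. Poles behave well under extension of that field.

\begin{lemma}\label{ext}
Let $K'\supset K$ be algebraically closed, and let $\xi$ be a derivation of $K'(Y)$ preserving $K'$ and $L$. Then $\xi$ has the same poles as $\xi|_L$, with the same orders. In particular, it has no poles if it kills $L$.
\end{lemma}

\begin{proof}
At a point of $Y(K)$ use a local parameter from $L$. At any other point $P$, take $t\in L\setminus K$. Then $t-t(P)$ is a local parameter, and $\xi t\in L$ is regular at $P$.
\end{proof}

Let $R=\sum n_P(\delta)P$ be the polar divisor of $\delta$. Define the $K$-vector spaces
\begin{align*}
\cD&=\{\xi\ \text{admissible}:\ \xi C=0,\ n_P(\xi)\leq n_P(\delta)\ \text{for all }P\},\\
\cN&=\{\xi\in\cD:\ \xi K=0\}=H^0(Y,T_Y(R)).
\end{align*}
They are finite-dimensional and computable. Indeed, extend a basis of $\Der_CK$ to derivations $\xi_1,\dots,\xi_m$ of $L$, and choose a divisor $R'\geq R$ bounding their poles. Then $\cD$ is cut out by linear conditions in $\bigoplus K\xi_i\oplus H^0(Y,T_Y(R'))$.

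\begin{definition}
$\cT$ and $\cS$ are the largest $K$-subspaces of $\cD$ and $\cN$, respectively, which are stable under $\xi\mapsto[\delta,\xi]$.
\end{definition}

Clearly $\delta\in\cT$ and $\cS=\cT\cap\cN$. For $a\in K$ we have $[\delta,a\xi]=(\delta a)\xi+a[\delta,\xi]$. So, on any subspace $A$, the map $\xi\mapsto[\delta,\xi]\bmod A$ is $K$-linear. Start from $A=\cD$ or $A=\cN$ and repeatedly replace $A$ by the kernel of this map. After at most $\dim\cD$ steps we reach $\cT$ or $\cS$.

Fix a differential closure $U$ of $K$. Its field of constants is $C$, and every finite system of differential equations and inequations over $K$ which is solvable in some extension is solvable in $U$ (see~\cite{Ko2}). We will use two consequences.

First, a reducible equation has a first integral over $U$. To see this, write a first integral as $\sum a_ie_i/\sum b_ie_i$, with $e_i\in L$ linearly independent over $K$. The conditions on the $a_i,b_i$ form a system of the above kind.

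Second, by Lemma~\ref{ext} and the construction by kernels, the space of symmetries over $U$ is $\cS_U=\cS\otimes_KU$. Linear differential systems over $K$ have fundamental matrices in $U$. Hence $\cS_U$ has a basis of vector fields commuting with $\delta$.

\section{Proof of Theorem A}\label{sA}

A \emph{rational first integral} of a rational $1$-form $\omega\neq0$ on a variety is a non-constant rational function $f$ with $df\wedge\omega=0$. For a $1$-form $\eta$ on $Y$, let $\eta_1,\eta_2$ be its two pull-backs to the $K$-surface $Y\times Y$.

\begin{theorem}\label{main}
Assume (H).
\begin{itemize}
\item[(a)] If $\dim\cS\geq2$, equation~\eqref{eq} is reducible.
\item[(b)] Let $\cS=Kv\neq0$, and define $\eta\in\Omega_{L/K}$ by $\eta(v)=1$. The equation is reducible if and only if $\eta_1-\eta_2$ has a rational first integral.
\item[(c)] Let $\cS=0$. Then $\dim\cT\leq m$, and the following are equivalent:
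\begin{itemize}
\item[(i)] the equation is reducible;
\item[(ii)] it has a first integral over $K$;
\item[(iii)] $\dim\cT=m$, and the form $0\neq\omega\in\Omega_{L/C}$ annihilating $\cT$, which is unique up to a factor, has a first integral in $L\setminus C$.
\end{itemize}
\end{itemize}
In every reducible case, $L$ contains a differential subfield $M\supsetneq K$ of the form~\eqref{ric} or~\eqref{wei}.
\end{theorem}

\begin{proof}[Proof of part (c)]
Restriction to $K$ maps $\cT$ to $\Der_CK$ with kernel $\cS=0$. So $\dim\cT\leq m$. If equality holds, a basis of $\cT$ is linearly independent over $L$, and $\omega$ is unique up to a factor.

Assume (ii), and let $f$ be a first integral over $K$. Since $L$ is finite over $K(f)$, every $\partial\in\Der_CK$ has a unique extension $\xi_\partial$ to $L$ with $\xi_\partial f=0$. These extensions form a $K$-space of dimension $m$. It lies in $\cD$ by Lemma~\ref{key}. It is stable under $[\delta,\cdot\,]$, because $[\delta,\xi_\partial]=\xi_{[\delta,\partial]}$. Hence it is contained in $\cT$, and so it equals $\cT$. Thus $df$ annihilates $\cT$, which is (iii).

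Assume (iii). Since $\delta\in\cT$, a first integral of $\omega$ is killed by $\delta$. It is not in $C$, hence not in $K$. This gives (ii), and (ii) implies (i).

Assume (i), and let $f$ be a first integral over $U$. Each $\partial\in\Der_KU$ has two natural extensions to $L_U$: the extension $\partial_0$ which kills $L$, and the extension $\xi_\partial$ which kills $f$. The first has no poles, by Lemma~\ref{ext}. The poles of the second are bounded by $R$, by Lemma~\ref{key} applied over $U$. Therefore
\[
v_\partial=\xi_\partial-\partial_0\in\cN\otimes_KU .
\]
The map $\partial\mapsto v_\partial$ is $U$-linear, and $[\delta,v_\partial]=v_{[\delta,\partial]}$. Its image is thus contained in $\cS_U=0$. So $\partial_0f=0$ for every $\partial$, which means that $df=0$ in $\Omega_{L_U/L}=L_U\otimes_U\Omega_{U/K}$. Hence $f$ is algebraic over $L$. As $K$ is algebraically closed, $L$ is algebraically closed in $L_U$, and $f\in L$. This is (ii).

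When these conditions hold, $M=K(f)$ has the form~\eqref{ric}.
\end{proof}

For the other two parts we recall the theorem of Fuchs and Poincar\'e on equations without movable singularities.

\begin{theorem}[\cite{Ma}]\label{FP}
Let $M$ be the function field of a smooth projective curve over $K$, with an extension of $\delta$ which has no poles. If the genus is $0$, then $M$ has the form~\eqref{ric}. If the genus is $1$, it has the form~\eqref{wei}.
\end{theorem}

Suppose that the equation is reducible. The constants of $L_U$ are linearly disjoint from $U$ over $C$. They therefore form the function field of a smooth projective curve $B$ over $C$, and we obtain a finite morphism $\pi:Y_U\to B_U$.

\begin{lemma}\label{regular}
In this situation, every nonzero $v\in\cS_U$ commuting with $\delta$ is the lift of a nonzero regular vector field on $B$.
\end{lemma}

\begin{proof}
The derivation $v$ preserves the constants, so it is the lift of a rational vector field $w\neq0$ on $B$. Let $u\in C(B)$ be a local parameter at a point $Q\in B(C)$, and let $P$ lie above $Q$. Since $\delta u=0$, Lemma~\ref{local} gives $n_P(\delta)=0$. Hence $n_P(v)=0$ and $vu$ is regular at $P$. So $w$ is regular at $Q$.
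\end{proof}

\begin{proof}[Proof of part (a)]
For $v,v'\in\cS$ with $v'\neq0$, let $v/v'$ be the function $\varphi$ with $v=\varphi v'$. These functions generate over $K$ a field $M\neq K$. It is stable under $\delta$, because $(\delta\varphi)v'=[\delta,v]-\varphi[\delta,v']$.

Over $U$, this field is generated by ratios of vector fields commuting with $\delta$, and these ratios are constants. So the equation is reducible. By Lemma~\ref{ext}, applied to $C\subset U$ and to $K\subset U$, the derivation $\delta$ has no poles on the curve of $M$. By Lemma~\ref{regular}, $B$ has two independent regular vector fields, so it is rational. By L\"uroth's theorem $M$ has genus $0$, and Theorem~\ref{FP} applies.
\end{proof}

\begin{proof}[Proof of part (b)]
A rational $1$-form without zeros on a smooth projective curve has a divisor of degree at most $0$. It is therefore a regular form on a curve of genus $1$, or one of the forms $du$ and $c\,du/u$ on a rational curve. In each case it is an invariant form of a one-dimensional algebraic group.

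Suppose that the equation is reducible. A multiple of $v$ by an element of $U^*$ commutes with $\delta$. By Lemma~\ref{regular}, $\eta=\pi^*\theta$ for a form $\theta$ without zeros on $B_U$. The map $(P_1,P_2)\mapsto\pi(P_1)-\pi(P_2)$, computed in the corresponding group, gives a rational first integral of $\eta_1-\eta_2$ over $U$. By the Nullstellensatz there is one over $K$.

Conversely, suppose that $\eta_1-\eta_2$ has a rational first integral $g$. Its first integrals, together with $K$, form the function field of a smooth projective curve $G$. Let $\Psi:Y\times Y\dashrightarrow G$ be the corresponding map. Write $\eta_1-\eta_2=h\,dg$. This form is closed, so $h\in K(G)$. Hence $\eta_1-\eta_2=\Psi^*\theta$ for a rational form $\theta$ on $G$.

Choose $P_2\in Y(K)$ which is neither a zero nor a pole of $\eta$, and such that $\Psi$ is defined along $Y\times\{P_2\}$. This curve is not invariant, so $\rho=\Psi(\cdot,P_2):Y\to G$ is surjective, and $\rho^*\theta=\eta$. If $\theta$ vanished at $\rho(P_1)$, then $\eta_1-\eta_2$ would vanish at $(P_1,P_2)$. This is impossible because $\eta(P_2)\neq0$. So $\theta$ has no zeros. Thus $G$ has genus at most $1$, and $v$ is the lift of a regular vector field on $G$.

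We claim that $M=\rho^*K(G)$ is stable under $\delta$. Choose an extension $\delta_0$ of $\delta|_K$ to $M$, extend it to $L$, and write $\delta=\delta_0+\varphi v$ with $\varphi\in L$. We have $[\delta,v]=cv$ with $c\in K$, and $[\delta_0,v]=\psi v$ with $\psi\in M$. Therefore $v\varphi=\psi-c\in M$. Since $v$ commutes with the trace, it kills $\varphi-\Tr_{L/M}(\varphi)/[L:M]$. This difference thus lies in $K$. So $\varphi\in M$, which proves the claim.

Finally, $\delta$ has no poles on $G$. Otherwise, in a local parameter,
\[
\delta t=\beta t^{-n}+\cdots,\qquad vt=\alpha t^{\mu}+\cdots,
\]
with $n>0$, $\mu\geq0$ and $\alpha\beta\neq0$. Then $[\delta,v]t=(\mu+n)\alpha\beta\,t^{\mu-1-n}+\cdots$, which contradicts $[\delta,v]=cv$. By Theorem~\ref{FP}, $M$ has the form~\eqref{ric} or~\eqref{wei}. In particular the equation is reducible.
\end{proof}

\begin{proof}[Proof of Theorem A]
Compute $\cS$ and $\cT$. The condition in (b) concerns a surface over the explicit field $K$. For condition (iii) in (c), choose a subfield of $L$, finitely generated over $C$, over which $L$ is algebraic and $\omega$ is defined. The condition then concerns a variety over the explicit field $C$. Both are decided by Proposition~\ref{pfaff}. If the equation is reducible, we enumerate the elements of $L$ and $K$ until we find a subfield of the form~\eqref{ric} or~\eqref{wei}. This search stops by Theorem~\ref{main}.
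\end{proof}

\section{Liouvillian solutions and the Risch algorithm}\label{sB}

We now prove Theorem~B. Every Liouvillian extension is contained in the top of a tower $K=K_0\subset K_1\subset\dots\subset K_n$ of the following kind. The field $K_j$ is the algebraic closure of $K_{j-1}(t_j)$, where $t_j$ is transcendental and
\begin{equation}\label{tower}
\delta t_j\in K_{j-1}\qquad\text{or}\qquad\delta t_j/t_j\in K_{j-1}.
\end{equation}
The next two lemmas are classical in substance (compare~\cite{Ko1,KRS}).

\begin{lemma}\label{liou}
If the general solution is Liouvillian, the equation is reducible.
\end{lemma}

\begin{proof}
Embed $L$ in $K_n$, and let $j$ be the least index with $y\in K_j$. Then $K_{j-1}L=L_{K_{j-1}}$, and $t_j$ is algebraic over this field. Extend scalars from $K_{j-1}$ to a differential field $K'$ containing a solution $t\neq0$ of the equation~\eqref{tower} satisfied by $t_j$. Then $t_j-t$ or $t_j/t$ is a constant. It is algebraic over $L_{K'}$ and transcendental over $K'$. So there is a first integral over $K'$.
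\end{proof}

Let $M=K(G)$ have the form~\eqref{ric} or~\eqref{wei}. All local rings of $G$ are stable under $\delta$. A \emph{solution} in $K'$ is a point of $G(K')$ whose evaluation map commutes with $\delta$. For~\eqref{ric}, the point $u=\infty$ is a solution exactly when $a_2=0$.

\begin{lemma}\label{desc}
If $M$ embeds in a Liouvillian extension, it has a solution in $K$.
\end{lemma}

\begin{proof}
The embedding is a solution in $K_n$. Suppose that there is a solution in $K_j$. It is defined over a finite extension of $K_{j-1}(t_j)$. Choose a place of this extension above $t_j=\infty$. By~\eqref{tower}, the function $u=1/t_j$ satisfies $\ord\delta u\geq\ord u$ there. By Lemma~\ref{local}, reduction at this place commutes with $\delta$. Since $G$ is projective, the solution reduces to a solution in $K_{j-1}$. We conclude by descending induction.
\end{proof}

\begin{lemma}\label{unique}
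Suppose that $K$ is Liouvillian over its field of constants $C$. Let $V$ be a smooth projective variety over $C$ with $C(V)\subset K$. If $\alpha$ is a regular $1$-form on $V$ and $\alpha(\delta)=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Regular forms on $V$ are closed, so the Lie derivative of $\alpha$ along $\delta$ is zero. Take a tower $C=C_0\subset\dots\subset C_m=K$ as in~\eqref{tower}. Let $j$ be the least index with $\alpha\in\Omega_{C_j/C}$, and suppose that $j>0$.

In the one-dimensional space $\Omega_{C_j/C_{j-1}}$, one of the forms $dt_j$ and $dt_j/t_j$ has zero Lie derivative. The image of $\alpha$ is therefore a multiple of that form by a constant $c\in C$. Regularity of a $1$-form is preserved and reflected by pull-back under dominant maps of smooth projective varieties. So the image of $\alpha$ is regular on a projective curve over $C_{j-1}$. But $dt_j$ and $dt_j/t_j$ have poles, and hence $c=0$.

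Thus $\alpha=\sum\varphi_i\,dx_i$, where the $x_i$ form a transcendence basis of $C_{j-1}$ over $C$. Now $d\alpha=0$ forces $\varphi_i\in C_{j-1}$, contrary to the choice of $j$.
\end{proof}

We need the following known algorithms, for finitely generated differential fields over $C$ with constants $C$.
\begin{itemize}
\item[(S)] Singer~\cite{Si}: over an elementary extension of $C(x)$, or an algebraic extension of a purely transcendental Liouvillian one, one can decide whether a homogeneous linear differential equation has a nonzero Liouvillian solution.
\item[(R)] Risch and Bronstein~\cite{Ri1,Ri2,Br}: in an elementary extension of $C(x)$, one can decide whether an element has an elementary primitive, and find it. One can also decide whether a logarithm or an exponential of an element can be chosen algebraic over the field. If it cannot, adjoining it creates no new constants.
\end{itemize}

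\begin{proof}[Proof of Theorem B]
An algebraic general solution is elementary, and an elementary one is Liouvillian. Apply Theorem~A. If the equation is not reducible, all three answers are negative, by Lemma~\ref{liou}. Otherwise we may replace $L$ by $M$, since $L$ is finite over $M$.

\medskip
\noindent\emph{The Weierstrass case.} Let $E$ be the elliptic curve in~\eqref{wei} and put $\theta=dp/q$. Kolchin's logarithmic derivative $\ell(Q)=(Q^*\theta)(\delta)$ is a homomorphism on the points of $E$, and its kernel consists of the constant points~\cite{Ko1}. The solutions are the points with $\ell(Q)=a$. If there is a solution $Q\in E(K)$, subtracting it from the generic point gives a first integral over $K$. By Lemma~\ref{desc}, the three properties are thus all equivalent to the existence of $Q$.

Choose a smooth projective variety $V$ over $C$ such that $C(V)$ contains $a$, is stable under $\delta$, and has algebraic closure $K$. Suppose that $Q$ exists and has degree $N$ over $C(V)$. Its trace is a morphism $Q_0:V\to E$ with $\ell(Q_0)=Na$. Then $\alpha=Q_0^*\theta/N$ is a regular form with $\alpha(\delta)=a$. Moreover, the map $(P,z)\mapsto NP-Q_0(z)$ gives a rational first integral of $\theta-\alpha$ on $E\times V$. Conversely, if $\alpha(\delta)=a$, any rational first integral of $\theta-\alpha$ is killed by $\delta$, and is a first integral over $K$.

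By Lemma~\ref{unique}, at most one regular form $\alpha$ on $V$ satisfies $\alpha(\delta)=a$. We look for it by linear algebra. If it exists, we apply Proposition~\ref{pfaff} to $\theta-\alpha$.

\medskip
\noindent\emph{The Riccati case.} If $a_2\neq0$, equation~\eqref{ric} has a solution in $K$ exactly when the associated second order linear equation has a nonzero Liouvillian solution. This is decided by (S). If there is no solution in $K$, all answers are negative, by Lemma~\ref{desc}. Otherwise we find one by enumeration and move it to infinity. The equation becomes
\[
\delta u=au+b,\qquad a,b\in K.
\]
Its general solution is Liouvillian, namely
\[
u=w\,(c+z),\qquad w=\exp\int a,\qquad z=\int b/w,
\]
with $c$ a new constant. This answers the third question.

Now let $K$ be elementary. If both integrals are elementary, so is the general solution. Conversely, suppose that $M$ embeds in an elementary extension. The difference of two independent copies of $u$ is a nonzero elementary solution of $\delta w=aw$, and its logarithm is a primitive of $a$. For any elementary choice of $w$, the quotient $u/w$ is then an elementary primitive of $b/w$. So two applications of (R) answer the second question. When the answer is positive, they produce $w$ and $z$ in an elementary extension with constants $C$.

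Finally, the general solution is algebraic if and only if $w,z\in K$. Indeed, in that case $u/w-z$ is a first integral. Conversely, let $f$ be a first integral. By Lemma~\ref{local}, the zeros of $f-c$ are solutions for every $c\in C$. Take two finite solutions $u_1\neq u_2$ in $K$. Then $w$ is a constant multiple of $u_1-u_2$, and $z$ differs from $u_1/w$ by a constant. Whether $w,z\in K$ is read off from the tower given by (R).
\end{proof}

\section{Examples and algorithmic consequences}\label{sex}

Step 4) of the procedure is a non-integrability criterion which can be checked by hand, and which does not depend on~\cite{HLZ}.

\medskip

\noindent\textbf{Example 1 (Abel equations).}
Consider
\begin{equation}\label{abel}
y'=y^3+a,\qquad 0\neq a\in K.
\end{equation}
We show that \emph{if $I=(a')^3/a^5$ and $J=(a'')^3/a^7$ are algebraically independent over $C$, then~\eqref{abel} is not reducible}.

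Here $R$ is the point at infinity, and $\cD$ consists of the admissible $C$-derivations for which $\xi y$ is a polynomial of degree at most $3$. Hence $\cT=K\delta\oplus\cT_0$, where the elements of $\cT_0$ satisfy $\xi y=b_2y^2+b_1y+b_0$. For such an element,
\[
[\delta,\xi]y=-b_2y^4-2b_1y^3+(b_2'-3b_0)y^2+(b_1'+2ab_2)y+b_0'+ab_1-\xi a.
\]
So $b_2=0$ on $\cT_0$. The element $\widetilde\xi=[\delta,\xi]+2b_1\delta$ also lies in $\cT_0$. Its coefficient of $y^2$ shows that $b_0=0$ on $\cT_0$. Then $\widetilde\xi y=b_1'y+3ab_1-\xi a$, and so $\xi a=3b_1a$.

Suppose that $h\in K$ and an integer $n$ satisfy $\xi h=nb_1h$ for all $\xi\in\cT_0$. Applying this to $\widetilde\xi$ gives $\xi h'=(n+2)b_1h'$. Hence $\xi a'=5b_1a'$ and $\xi a''=7b_1a''$, so $\cT_0$ kills $I$ and $J$.

If $v=c\delta+\xi$ is a symmetry, with $\xi\in\cT_0$, then $0=vI=cI'$, so $c=0$. Next, $0=va=3b_1a$, so $v=0$. Thus $\cS=0$. The derivations of $K$ over $C(I,J)$ form a space of dimension $m-2$, and therefore $\dim\cT\leq m-1$. Theorem~\ref{main}(c) proves the assertion.

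The hypothesis holds whenever $a,a',a''$ are algebraically independent over $C$. This covers the error function, the Airy function and the first Painlev\'e transcendents. It also holds for $a=x+e^x$: in this case $I^7/J^5=(1+e^x)^{21}e^{-15x}$, so $e^x$, and then $x$, are algebraic over $C(I,J)$. In all these cases the general solution is not Liouvillian over $K$.

\medskip

\noindent\textbf{Example 2 (triangular vector fields).}
Let
\begin{equation}\label{tri}
X=\frac{\partial}{\partial x}+\sum_{i=1}^nf_i(x,y_1,\dots,y_i)\frac{\partial}{\partial y_i},
\end{equation}
where the $f_i$ are rational functions over an explicit field $C$. Pfaffian chains are of this form. Let $K_i$ be the algebraic closure of $C(x,y_1,\dots,y_i)$, and let $\cS_i$ be the space of symmetries of $y_i'=f_i$ over $K_{i-1}$.

\begin{cor}\label{cortri}
In every dimension, one can decide whether a field~\eqref{tri} with $\cS_2=\dots=\cS_n=0$ has a rational first integral. For an arbitrary field~\eqref{tri}, the algorithm either decides this, or returns an index $i\geq2$ with $\cS_i\neq0$ and a reduction of the $i$-th equation to a Riccati equation.
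\end{cor}

\begin{proof}
Suppose inductively that $K_{i-1}$ has constants $C$, so that (H) holds. If the $i$-th equation has a first integral over $K_{i-1}$, then $X$ has a rational first integral. If not, $K_i$ has constants $C$ and we continue. This alternative is decided by Theorem~B for $i=1$, and by Theorems~A and~\ref{main}(c) when $\cS_i=0$. When $\cS_i\neq0$, Theorem~A either shows that there is no first integral or gives a subfield $M$. By L\"uroth's theorem, $M$ has the form~\eqref{ric}.
\end{proof}

\section{Conjecture: the remaining Riccati equations}\label{sconj}

We do not solve the Poincar\'e problem for arbitrary vector fields in dimension three or more. Our method needs an equation of order one over a field with known constants. Within the triangular class, Corollary~\ref{cortri} leaves only one question: whether a Riccati equation over $K_{i-1}$ has a first integral. For this one would need to bound the invariant hypersurfaces of the earlier equations, since the solutions may have poles along them. We expect that this can be done.

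\medskip
\noindent\textbf{CONJECTURE.} \textit{The existence of a rational first integral is decidable for all fields of the form~\eqref{tri}.}

\appendix

\section{Rational first integrals of Pfaffian equations}\label{app}

The following theorem is our only input from the planar problem.

\begin{theorem}[{\cite[Theorem~1.3]{HLZ}}]\label{HLZ}
Given a foliation on a smooth connected projective surface over $\overline{\Q}$, one can decide whether it has a rational first integral.
\end{theorem}

We need it in any dimension and over any explicit field.

\begin{proposition}\label{pfaff}
Given a variety over an explicit field $k$ and a nonzero rational $1$-form $\omega$ on it, one can decide whether $\omega$ has a rational first integral.
\end{proposition}

\begin{proof}
The answer is positive on a curve, and negative if $\omega\wedge d\omega\neq0$. So we may assume that $\omega$ defines a foliation $\cG$ on a smooth projective variety of dimension $n\geq2$. By the Nullstellensatz, the answer does not change if we embed $k$ in $\CC$.

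\medskip
\noindent\emph{Step 1: surfaces, given a bound.} On a surface $S$, choose algebraically independent functions $x,y$ which are quotients of linear forms with a common denominator. Let $W_N$ be the Wronskian of the monomials $x^iy^j$, $i+j\leq N$, with respect to a rational vector field tangent to $\cG$. If the general leaf is algebraic of degree at most $N$, then $W_N=0$. If $W_N=0$, the monomials are linearly dependent over the constants of the vector field, so there is a rational first integral. It is therefore enough to compute a number which bounds the degree of the general leaf whenever a first integral exists.

\medskip
\noindent\emph{Step 2: surfaces over $k$.} By Seidenberg's theorem we may assume that the singularities are reduced. A rational first integral is then a morphism. Its existence also forces every singularity to have nonzero eigenvalues with negative rational ratio \cite[Lemma~2.1]{HLZ}. We check this condition first.

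Spread out $(S,\cG)$ to a smooth projective family $(S_w,\cG_w)$ over a smooth irreducible $\overline{\Q}$-variety $W$. Shrink $W$ so that every $\cG_w$ has only nondegenerate singularities, with those same ratios. Choose $w_0\in W(\overline{\Q})$.

\emph{We claim that if $\cG$ has a first integral, with general leaf of degree $N$, then the same holds for $\cG_{w_0}$, with the same $N$.}

The points $w\in W(\CC)$ which are generic over $\overline{\Q}$ are dense. At each of them, $\cG_w$ is a fibration with connected fibres of degree $N$. Taking limits of fibres, we see that the general leaf of $\cG_{w_0}$ is algebraic of degree at most $N$. So $\cG_{w_0}$ is a fibration too. Let $\Phi$ be its general leaf. It is compact, avoids the singular points, and has trivial holonomy in $S_{w_0}$.

Now regard $\Phi$ as a leaf in the total space of the family. As a transversal we use a germ of hyperplane section, with coordinates $(t,w)$. A holonomy map has the form
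\[
h(t,w)=(h_1(t,w),w),\qquad h_1(t,w_0)=t,
\]
so its linear part is unipotent. For generic $w$, each leaf meets the transversal in at most $N$ points. Hence $h^{N!}$ is the identity on a dense set near the origin, and so $h$ has finite order. A germ of finite order with unipotent linear part is the identity. By Reeb's stability theorem, all leaves near $\Phi$ are compact and isotopic to $\Phi$. Some of them are general leaves of a generic $\cG_w$. Thus $\deg\Phi=N$, which proves the claim.

Apply Theorem~\ref{HLZ} to $\cG_{w_0}$. If it has no first integral, neither has $\cG$. Otherwise find one by enumeration. The degree of its fibres bounds $N$, and Step~1 applies.

\medskip
\noindent\emph{Step 3: higher dimension.} Let the variety $Z$ have dimension $n\geq3$. A general linear section $S$ of dimension $2$ meets the singular set of $\cG$ in finitely many points. It is tangent to $\cG$ at finitely many other points, since tangency at a given point of $S$ has codimension $2$. So we can find smooth linear sections $\Gamma\subset S$, with $\Gamma$ a curve, such that $\cG$ is regular and transverse to $S$ at every point of $\Gamma$. We show that $\cG$ has a rational first integral if and only if $\cG|_S$ has one. Step~2 then finishes the proof.

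By transversality, $S$ lies in no invariant hypersurface. Hence a first integral of $\cG$ restricts to a non-constant function on $S$.

Conversely, let $g$ be a rational first integral of $\cG|_S$. Near a point of $\Gamma$, the foliation is given by a submersion $t$ whose restriction to $S$ is also a submersion. There $g$ is a meromorphic function of $t$, so it extends uniquely to a germ of meromorphic first integral of $\cG$. By uniqueness, these germs glue to a meromorphic function $\widetilde g$ on a neighbourhood of $\Gamma$ in $Z$.

This function is algebraic over $\CC(Z)$, by a standard count (compare~\cite{Ha}). Let $A$ be the line bundle of its polar divisor. Filter the germs along $\Gamma$ of sections of $A^j\otimes\cO(j)$ by their order of vanishing $i$ along $\Gamma$. The conormal bundle of $\Gamma$ is $\cO(-1)^{n-1}$. So the $i$-th graded piece embeds in a sum of $\binom{i+n-2}{n-2}$ copies of $H^0(\Gamma,A^j\otimes\cO(j-i))$. This last space has dimension $O(j)$, and it is zero once $i$ exceeds a fixed multiple of $j$. The total dimension is therefore $O(j^n)$.

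If $\widetilde g$ were transcendental over $\CC(Z)$, the products of $1,\widetilde g,\dots,\widetilde g^{\,j}$ with forms of degree $j$ would span a space of dimension of order $j^{n+1}$. So $\widetilde g$ is algebraic, and some coefficient of its minimal polynomial is a rational first integral of $\cG$.
\end{proof}

\end{document}
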